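# AN OPTIMAL ENTANGLEMENT WITNESS FOR UNKNOWN MULTIPARTITE STATES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrman, Steck, Kumar and Walsh trained a two-qubit quantum neural network to report the entanglement of its input through one correlation function. Their witness is approximate, and it fails unless the phases of the input are known. We construct an exact, phase-independent witness for $n$ parties of arbitrary dimensions. Each party measures a cyclic shift on its share of $n$ copies. One correlation function is then positive on every genuinely entangled pure state and zero on every other pure state. No observable on fewer copies can make this distinction. We next require that every pure state with geometric entanglement at least $\gamma$ be detected with probability $2/3$, with no false alarms. We prove that the optimal number of copies is $\Theta\big(\gamma^{-1}[\,n/\log(1/\gamma)+\log n\,]\big)$ for all $n\ge2$ and $0<\gamma\le1/2$, and that local cyclic shifts attain it. The best previous upper bound was $O(n/\gamma)$.

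## 1. Introduction

A basic question about a multipartite quantum device is whether it has entangled all of its parts. Tomography answers it at a cost exponential in the number of parts. An ordinary entanglement witness is much cheaper, but it has to be chosen with the state in mind.

Behrman *et al.* [1] proposed to let the hardware learn a witness that works for unknown states. They trained the parameters of a two-qubit Hamiltonian so that a final correlation function tracked the entanglement of the input. In simulation this worked well for real amplitudes, but the output oscillated with the relative phase. Later work treated more qubits [2] and corrected a single phase offset [3], again numerically. There are general obstacles to single-copy methods. One observable cannot measure the entanglement of an unknown pure state [4], and universal detection for mixed states requires tomography [5].

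Joint measurements on several copies do better. Two copies give the concurrence of a pure state [6] and test whether it is a full product [7]. Genuine multipartite entanglement is harder, because exponentially many cuts must be excluded. Let $\gamma$ be a lower bound on the squared trace distance from the input to the pure states that factor across some cut. Harrow, Lin and Montanaro [8] gave a test using $O(n/\gamma)$ copies. Bouland, Giurgică-Tiron and Wright [9] located a hidden cut at the same cost with parallel swap tests, which can also be used as a test without false alarms. Jones and Montanaro [10] proved a lower bound of $\Omega(n/\log n)$ at fixed $\gamma$. The corresponding upper bound is now known to be optimal for general abelian hidden symmetries [11], but that work leaves the case of cuts open.

Here we determine the number of copies a witness needs, in two senses. First, exactly $n$ copies are necessary and sufficient for one expectation value to decide genuine entanglement of all pure states (Theorems 1 and 2). Second, detection with probability $2/3$ and no false alarms takes

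$$
\Theta\!\left(\frac1\gamma\left[\frac{n}{\log(1/\gamma)}+\log n\right]\right) \tag{1}
$$

copies (Theorem 4). Both optima are attained without any coupling between different parties.

## 2. Coupled Multi-copy System: QNN

Let $\psi$ be a unit vector in $\mathbb C^{d_1}\otimes\dots\otimes\mathbb C^{d_n}$, with $n\ge2$ and all $d_i\ge2$. A *cut* is a nonempty proper subset $A$ of the parties. The state is *biseparable* if it is a product across some cut, and *genuinely entangled* otherwise. With $\rho_A$ the reduced state, put

$$
E_A(\psi)=1-\lambda_{\max}(\rho_A),\qquad E(\psi)=\min_A E_A(\psi).
$$

Thus $1-E_A$ is the largest squared overlap of $\psi$ with a product state across $A$. The quantity $E$ is the generalized geometric measure [12]. Logarithms written $\log$ are to base 2.

Our quantum neural network (QNN) receives $k$ copies of the input, stored in qubits, together with ancillas. It evolves under the many-qubit form of the Hamiltonian in [1],

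$$
H(t)=\sum_a\big[K_a(t)\sigma_{xa}+\varepsilon_a(t)\sigma_{za}\big]+\sum_{a<b}\zeta_{ab}(t)\,\sigma_{za}\sigma_{zb}. \tag{2}
$$

Whatever the weights, a final expectation value has the form $\operatorname{tr}[O\rho^{\otimes k}]$ with $O$ Hermitian. Likewise, the probability of reporting "entangled" is $\operatorname{tr}[M\rho^{\otimes k}]$ for some $0\le M\le1$. We call $M$ *conclusive* if this probability is zero for every biseparable pure state. Our lower bounds allow arbitrary $O$ and $M$.

Our constructions use only the local cyclic shift test [13, 14]. Given $p$ copies, let $C_i$ move the register of party $i$ from copy $j$ to copy $j+1$ modulo $p$. Its eigenvalues are $\omega^{q_i}$, where $\omega=e^{2\pi i/p}$. We call $q_i\in\mathbb Z_p$ the *charge* of party $i$. Write $q(A)=\sum_{i\in A}q_i$ and $C_A=\prod_{i\in A}C_i$. The projectors onto $q(A)=0$ are

$$
Q_A=\frac1p\sum_{t=0}^{p-1}C_A^t, \tag{3}
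$$

and they commute. If $\psi$ is a product across $A$, then $C_A$ fixes $\psi^{\otimes p}$, so $q(A)=0$ with certainty.

The charges can be read with (2). Its pulses produce all one-qubit gates and the controlled $Z$, and so can run any circuit [15]. Each party prepares an ancilla register in a uniform superposition of $t\in\mathbb Z_p$, applies $C_i^t$ by controlled swaps, and inverts the Fourier transform on the ancilla. This is exact, and the number of pulses is polynomial in $p$ and $\log d_i$. All couplings between different parties remain zero.

## 3. Entanglement Witness

Let $B$ be a set of $m\ge2$ parties, and take $p=m$ copies. Let $\Pi_B$ project onto the outcome $q_i=1$ for $i\in B$ and $q_i=0$ for $i\notin B$. When $B$ contains all the parties we write $\Pi$. If each party flips a flag qubit on finding charge 1, then

$$
\mathit{Output}=\operatorname{tr}[\Pi\rho^{\otimes n}]=\Big\langle\prod_{i=1}^n\frac{1-\sigma_{zi}(t_f)}2\Big\rangle \tag{4}
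$$

is a single correlation function of the flags at the final time.

**Theorem 1.** *We have $\Pi_B\psi^{\otimes m}=0$ if and only if $\psi$ is a product across a cut that splits $B$. In particular, for a pure state, (4) is positive if and only if the state is genuinely entangled.*

The proof uses the logarithm of the amplitude polynomial, as in Mandilara *et al.* [16]. Mitchison [17] built invariants of qubit states from the resulting cumulants, showed that they vanish on states that factor, and noted the converse for three qubits. We need the converse in general, and its relation to the charges.

*Proof.* If $A$ splits $B$, the outcome defining $\Pi_B$ has $q(A)=|A\cap B|\not\equiv0\pmod m$. It therefore cannot occur for a product across $A$.

For the converse, assign a vector of variables $x_i$ to each party and set

$$
f(x)=\sum_{a_1,\dots,a_n}\psi_{a_1\dots a_n}\,x_{1,a_1}\cdots x_{n,a_n}.
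$$

This polynomial is homogeneous of degree one in each $x_i$. Its irreducible factors are also homogeneous in each $x_i$, so each party occurs in exactly one factor. The factorization of $f$ is thus a tensor factorization of $\psi$. If no product cut splits $B$, we can write $f=gh$, where $g$ is irreducible and involves every party of $B$, and $h$ involves none of them.

Introduce further variables $y_i$ and $s_i$ for $i\in B$. Let $F(s)$ be $f$ with $x_i$ replaced by $x_i+s_iy_i$ for these parties. Let $P(x,y)$ be the coefficient of $\prod_{i\in B}s_i$ in $\prod_{j=0}^{m-1}F(\omega^js)$.

Then $P=\Lambda(\psi^{\otimes m})$ for a linear functional $\Lambda$. It contracts each party $i\notin B$ with $x_i^{\otimes m}$, and each party $i\in B$ with

$$
\sum_{j=0}^{m-1}\omega^j\,x_i^{\otimes j}\otimes y_i\otimes x_i^{\otimes(m-1-j)}.
$$

Hence $\Lambda C_i=\omega\Lambda$ for $i\in B$, and $\Lambda C_i=\Lambda$ otherwise. It follows that $\Lambda=\Lambda\Pi_B$, so it suffices to show that $P$ is a nonzero polynomial.

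Where $f(x)\ne0$, expand $\ln[F(s)/f]=\sum_{u\ge1}G_u(s)$ with $G_u$ homogeneous of degree $u$. Summation over the roots of unity removes every degree not divisible by $m$, so

$$
\prod_jF(\omega^js)=f^m\exp(mG_m+mG_{2m}+\cdots).
$$

Put $D_i=y_i\cdot\nabla_{x_i}$. Taking the required coefficient gives

$$
P=m\,h^mg^m\Big(\prod_{i\in B}D_i\Big)\ln g .
$$

By the chain rule, $g^m(\prod_iD_i)\ln g$ is a polynomial, congruent modulo $g$ to

$$
(-1)^{m-1}(m-1)!\prod_{i\in B}D_ig.
$$

Each $D_ig$ is nonzero and independent of $x_i$, so it is not divisible by $g$. Since $g$ is prime in $\mathbb C[x,y]$, it does not divide their product. Hence $P\ne0$. ∎

The shifts commute with local unitaries applied to all copies, so (4) has no spurious dependence on local phases. For $n=2$ it reduces on pure states to the known quantity $(1-\operatorname{tr}\rho_A^2)/2$ [6]. Four times the output is then 1 for a Bell state of any phase, 0 for a product state, and $4/9$ for the partially entangled training state of [1].

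No choice of weights can reduce the number of copies.

**Theorem 2.** *Let $O$ be Hermitian on $k$ copies. If the value $w(\psi)=\langle\psi^{\otimes k}|O|\psi^{\otimes k}\rangle$ determines whether $\psi$ is genuinely entangled, then $k\ge n$.*

*Proof.* The biseparable states form a connected set, since they are a union of connected sets that all contain $|0\dots0\rangle$. The genuinely entangled states are the complement of a proper complex algebraic subset, so they form a connected and dense set.

The images of these two sets under $w$ are therefore disjoint intervals, and the first lies in the closure of the second. The first must be a single endpoint $w_0$ of the second. Replacing $O$ by $\pm(O-w_0)$, we may assume that $w\ge0$, with equality exactly on the biseparable states.

For real $a$, consider the unnormalized W states

$$
\psi_a=a_1|10\dots0\rangle+a_2|01\dots0\rangle+\dots+a_n|00\dots1\rangle. \tag{5}
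$$

Their squared Schmidt coefficients across $A$ are $\sum_{i\in A}a_i^2$ and $\sum_{i\notin A}a_i^2$. Thus $w(\psi_a)$ is a nonnegative form of degree $2k$ that vanishes exactly when some $a_i=0$. A nonnegative polynomial vanishing on the hyperplane $a_i=0$ is divisible by $a_i^2$. So $\prod_ia_i^2$ divides this form, and $k\ge n$. ∎

Theorem 2 covers any function of one expectation value, including the squared correlation used in [1]. That network can succeed on real two-qubit pure states because there $\langle\sigma_y\otimes\sigma_y\rangle^2$ is the squared concurrence [18].

The two theorems also settle entanglement depth. The projector $\sum_{|B|=m}\Pi_B$ has positive expectation exactly when $\psi$ has an indecomposable factor on at least $m$ parties. It uses $m$ copies, whatever $n$ is. Fixing $n-m$ parties in $|0\rangle$ and applying Theorem 2 shows that $m$ copies are necessary.

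For mixed inputs we correct by the purity, following the idea of Mintert and Buchleitner [19]. Let $E(\rho)$ be the infimum of the average of $E$ over pure-state decompositions of $\rho$. It vanishes on all mixtures of biseparable states.

**Proposition 3.** *Every conclusive $M$ on $k$ copies satisfies*

$$
\sqrt{\operatorname{tr}[M\rho^{\otimes k}]}\le\sqrt{kE(\rho)}+\sqrt{(k-1)(1-\operatorname{tr}\rho^2)}. \tag{6}
$$

*Proof.* For unit vectors $\Phi,\Phi'$, resolving $\Phi$ along $\Phi'$ gives

$$
\|M^{1/2}\Phi\|\le\|M^{1/2}\Phi'\|+(1-|\langle\Phi'|\Phi\rangle|^2)^{1/2}.
$$

Comparing a pure state $\phi$ with its nearest biseparable state yields $\|M^{1/2}\phi^{\otimes k}\|^2\le kE(\phi)$. Now draw $\phi_1,\dots,\phi_k$ independently from a decomposition of $\rho$, and compare their product with $\phi_1^{\otimes k}$:

$$
\|M^{1/2}(\phi_1\otimes\dots\otimes\phi_k)\|\le\sqrt{kE(\phi_1)}+\Big[\sum_{j\ge2}\big(1-|\langle\phi_1|\phi_j\rangle|^2\big)\Big]^{1/2}.
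$$

Take root mean squares, apply Minkowski's inequality, and minimize over decompositions. ∎

Thus $\mathit{Output}>(n-1)(1-\operatorname{tr}\rho^2)$ certifies genuine entanglement with no assumption of purity. By continuity this criterion holds in a neighborhood of every genuinely entangled pure state.

## 4. Benchmark States and the Cost of Detection

A positive output may still be too small to observe. Let $k(n,\gamma)$ be the least number of copies on which some conclusive measurement detects every pure state having $E\ge\gamma$ with probability at least $2/3$.

**Theorem 4.** *For all $n\ge2$ and $0<\gamma\le1/2$, the number $k(n,\gamma)$ is given by (1). The implied constants are absolute, and in particular independent of the local dimensions.*

We prove the lower bound here and the upper bound in Section 5.

Let $\mathcal N$ be the span of the $k$th tensor powers of biseparable states. By positivity a conclusive $M$ annihilates $\mathcal N$, a fact also used for three qubits in [20]. Therefore

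$$
\Pr[\text{detect }\psi]\le\operatorname{dist}(\psi^{\otimes k},\mathcal N)^2. \tag{7}
$$

Note also that if a vector-valued polynomial takes all its values in $\mathcal N$, then its coefficients lie in $\mathcal N$.

**GHZ states.** Take $\psi=\sqrt{1-\gamma}\,|0\dots0\rangle+\sqrt\gamma\,|1\dots1\rangle$, which has $E=\gamma$. For a word $x\in\{0,1\}^k$, let $|x\rangle_A$ be the state in which each party of $A$ holds $x$ in its $k$ registers. Then

$$
\psi^{\otimes k}=\sum_m\gamma^{m/2}(1-\gamma)^{(k-m)/2}g_m,\qquad g_m=\sum_{|x|=m}|x\rangle_{\{1,\dots,n\}}.
$$

Consider the $k$th tensor power of the biseparable vector

$$
(|0\dots0\rangle+s|1\dots1\rangle)_A\otimes(|0\dots0\rangle+t|1\dots1\rangle)_{A^c}.
$$

Its coefficient of $s^mt^m$ is

$$
g_m+\sum_{\substack{|x|=|y|=m\\x\ne y}}|x\rangle_A|y\rangle_{A^c}\ \in\ \mathcal N.
$$

Put $N_m=\binom km=\|g_m\|^2$. The sum over $x\ne y$ has squared norm $N_m(N_m-1)$. Each of its basis vectors determines the unordered pair $\{A,A^c\}$, so the sums belonging to the $\nu=2^{n-1}-1$ different pairs are orthogonal.

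Averaging over these pairs gives a vector of $\mathcal N$ at squared distance $N_m(N_m-1)/\nu$ from $g_m$. For each $m$, approximate $g_m$ by this vector or by zero, whichever is closer. The errors for different $m$ are orthogonal, so (7) gives

$$
\Pr[\text{detect }\psi]\le\sum_m\binom km\gamma^m(1-\gamma)^{k-m}\min\Big\{1,\frac{N_m-1}\nu\Big\}. \tag{8}
$$

By Markov's inequality, the terms with $m>3k\gamma$ contribute at most $1/3$. For the other terms,

$$
N_m\le\gamma^{-m}(1+\gamma)^k\le\gamma^{-3k\gamma}e^{k\gamma}\le\gamma^{-5k\gamma}.
$$

Detection with probability $2/3$ therefore requires $\gamma^{-5k\gamma}\ge1+\nu/3$. That is,

$$
k\ge\frac{\log(1+\nu/3)}{5\gamma\log(1/\gamma)}=\Omega\Big(\frac n{\gamma\log(1/\gamma)}\Big). \tag{9}
$$

**W states.** Suppose $n\gamma\le1$. In (5), take $a_i^2=\gamma$ for $i<n$ and $a_n^2=1-(n-1)\gamma$, so that $E=\gamma$.

Expand $\psi_a^{\otimes k}$ in monomials in $a$. The coefficient vectors are orthogonal. If a monomial omits $a_i$, its coefficient also occurs in the biseparable family with $a_i=0$, and so lies in $\mathcal N$. By (7), the detection probability is at most the probability that $k$ independent draws from the distribution $(a_i^2)$ include every party.

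Let $X$ count the parties $i<n$ that are missed. Its mean is $\mu=(n-1)(1-\gamma)^k$. Since $1-2\gamma\le(1-\gamma)^2$, we have $\mathbb EX^2\le\mu+\mu^2$. The Cauchy–Schwarz inequality then gives $\Pr[X=0]\le1/(1+\mu)$, so we need $\mu\le1/2$. Using $1-\gamma\ge e^{-2\gamma}$, we find

$$
k\ge\frac{\ln n}{2\gamma}. \tag{10}
$$

If instead $n\gamma>1$, then $n/\log(1/\gamma)\ge n/\log n=\Omega(\log n)$, and (9) already covers both terms of (1). This proves the lower bound.

## 5. An Optimal Test

Choose a prime $p$ with $3/\gamma\le p\le6/\gamma$, which exists by Bertrand's postulate. The test has $r$ rounds.

> In each round, measure all the charges on $p$ fresh copies. Report "entangled" if every cut $A$ has $q(A)\ne0$ in at least one round.

This test is conclusive. Fix $\psi$ with $E(\psi)\ge\gamma$, and say that a cut *survives* if its charge is zero in every round. We must show that, for some $r=O(n/\log p+\log n)$, the probability that any cut survives is at most $1/3$.

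Since $p$ is prime, each $C_A^t$ with $t\ne0$ permutes the copies in a single cycle. So (3) gives

$$
\Pr[q(A)=0]=\frac1p+\Big(1-\frac1p\Big)\operatorname{tr}\rho_A^p\le\frac1p+e^{-(p-1)E_A}<\frac12, \tag{11}
$$

where we used $p\ge7$ and $(p-1)\gamma\ge5/2$. By a union bound, $n+2$ rounds always suffice. This proves the claim when either $n$ or $p$ is bounded by an absolute constant.

From now on, both exceed a sufficiently large absolute constant. We take $r$ to be the least multiple of 100 above $c\,(n/\log p+\log n)$, where $c$ is a sufficiently large absolute constant.

Call a cut *weak* if $E_A\le\tau$, where $\tau=2(\ln p)/p$. For any other cut, (11) is at most $2/p$. The probability that one of those survives is at most $2^n(2/p)^r\le1/6$.

It remains to obtain the bound $1/6$ for the weak cuts. There may be exponentially many of them, each with zero charge in a constant fraction of the rounds. We therefore have to show that their charges are strongly correlated.

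### 5.1 A reference product state

A list of cuts divides the parties into *cells*. Two parties share a cell if no listed cut separates them.

**Lemma 5.** *Given $\ell$ weak cuts with $162\,\ell^4\tau\le1$, there is a state $\phi=\bigotimes_X\phi_X$, product over their cells, with $1-|\langle\phi|\psi\rangle|^2\le18\ell^2\tau$.*

*Proof.* Use the metric $D(\xi,\chi)=(2-2|\langle\xi|\chi\rangle|)^{1/2}$ on rays, and put $t=\sqrt{2\tau}$. Starting from $\phi=\psi$, we add the cuts one at a time. We show that $D(\psi,\phi)\le3jt$ after $j$ cuts.

For the next cut, choose a product state $\alpha\otimes\beta$ across it, within distance $t$ of $\psi$. Then

$$
x:=D(\alpha\otimes\beta,\phi)\le(3j+1)t\le3\ell t\le1/3 .
$$

Let $u\otimes v$ be a leading Schmidt pair of $\phi$ across this cut. We take it to be the tensor product of leading Schmidt pairs of the factors $\phi_X$, so it is a product over the refined cells. Write

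$$
\phi=\sqrt{1-s^2}\,u\otimes v+s\,w,
$$

with $s\ge0$ and $w$ a unit vector in $u^\perp\otimes v^\perp$. No product state has larger overlap with $\phi$ than $u\otimes v$, so $s\le x$.

Put $a=|\langle\alpha|u\rangle|$ and $b=|\langle\beta|v\rangle|$. Then

$$
1-\frac{x^2}2\le ab+s\sqrt{(1-a^2)(1-b^2)}\le ab+s(1-ab).
$$

It follows that $D(\alpha\otimes\beta,u\otimes v)\le x/\sqrt{1-x}\le x+x^2$. Also $x^2\le9\ell^2t^2\le t$. Hence $D(\psi,u\otimes v)\le(3j+3)t$, which completes the induction. Finally, $1-|\langle\phi|\psi\rangle|^2\le D(\psi,\phi)^2\le18\ell^2\tau$. ∎

We use the lemma only for $\ell\le p^{1/20}$, where its hypothesis holds. Put $\theta=18\ell^2\tau$.

In each copy, let the projector $1-|\phi_X\rangle\langle\phi_X|$ define the event that cell $X$ is *excited*. These projectors commute, so they define a probability distribution on excitation patterns. The copies are independent, and each has an excited cell with probability at most $\theta$. The excitations are never measured. We use them only to decompose the state vector.

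Call a round *regular* if at most $p^{1/4}$ of its copies have an excited cell. By Markov's inequality,

$$
\Pr[\text{round is not regular}]\le p^{3/4}\theta\le1/50. \tag{12}
$$

Let $A$ be a cut that is a union of cells. A copy *crosses* $A$ if it has excited cells on both sides. A round *hits* $A$ if it is regular and one of its copies crosses $A$. Let $R_A$ project onto the patterns that hit $A$.

**Lemma 6.** $\|Q_AR_A\|\le p^{-1/4}$.

*Proof.* Take a unit vector $\Phi$ in the range of $R_A$. Split it into orthogonal components $\Phi_{U,V}$, where $U,V\subseteq\mathbb Z_p$ are the sets of copies with an excited cell inside and outside $A$, respectively. A nonzero component has $|U|,|V|\le p^{1/4}$ and $U\cap V\ne\emptyset$.

The operator $C_A^t$ changes the label $(U,V)$ to $(U+t,V)$. Therefore

$$
\langle\Phi|Q_A|\Phi\rangle\le\frac1{2p}\sum\big(\|\Phi_{U,V}\|^2+\|\Phi_{U+t,V}\|^2\big),
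$$

where the sum is over those $(U,V,t)$ for which both components are nonzero. For a given label, at most $|U||V|\le p^{1/2}$ values of $t$ make $U+t$ meet $V$. The right side is thus at most $p^{-1/2}$. ∎

### 5.2 The case $p\ge n^{20}$

Choose $\ell<n$ weak cuts that generate the same cells as all the weak cuts together, and apply Lemma 5. Every weak cut is now a union of cells.

Let $A$ be any cut that is a union of cells. Write $\phi=u\otimes v$ across $A$, and

$$
\psi=a\,u\otimes v+u'\otimes v+u\otimes v'+w,
$$

with $u'\perp u$, $v'\perp v$ and $w\in u^\perp\otimes v^\perp$. A copy crosses $A$ with probability $\|w\|^2$.

The product vector $(au+u')\otimes(v+v'/a)$ differs from $\psi$ by $w-u'\otimes v'/a$. Every product vector is at distance at least $\sqrt\gamma$ from $\psi$. Since $\|u'\|\|v'\|\le\theta/2$ and $|a|\ge1/2$, we obtain

$$
\|w\|\ge\sqrt\gamma-\theta\ge\sqrt\gamma/2 .
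$$

Together with (12), this shows that a round hits $A$ with probability at least $1-e^{-3/4}-1/50>1/2$.

We now use Borůvka's merging argument for connectivity. Start with the cells as blocks. In each regular round, merge blocks that contain cells excited in the same copy. If there are $b\ge2$ blocks, each is hit with probability at least $1/2$, and each block that is hit merges with another. The expected number of blocks therefore falls by at least $b/4$. So the expectation of $b-1$ is multiplied by at most $3/4$ per round. After $j$ rounds, more than one block remains with probability at most $n(3/4)^j$.

Put $h=r/100$. Call a pattern for all $r$ rounds *good* if every weak cut is hit in at least $h$ rounds. If a pattern is not good, there is a set of $h$ rounds whose omission leaves more than one block. This has probability at most

$$
\binom rh\,n\,(3/4)^{r-h}\le n\big[(100e)^{0.01}(3/4)^{0.99}\big]^r\le n(4/5)^r. \tag{13}
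$$

Let $\Phi$ be the projection of $\psi^{\otimes pr}$ onto the good patterns. For a weak cut $A$, split $\Phi$ into at most $2^r$ components according to which rounds hit $A$. In each component Lemma 6 applies to at least $h$ tensor factors. Hence

$$
\|Q_A^{\otimes r}\Phi\|\le2^rp^{-h/4}.
$$

Let $Z$ project onto the charge records in which some weak cut survives. The charge projectors commute, so $Z\le\sum_{A\text{ weak}}Q_A^{\otimes r}$. With (13), this gives

$$
\|Z\psi^{\otimes pr}\|\le\sqrt{n(4/5)^r}+2^{n/2}\big(2p^{-1/400}\big)^r .
$$

For our choice of $r$, the square of the right side is at most $1/6$.

### 5.3 The case $p<n^{20}$

Now Lemma 5 may not apply to all the weak cuts at once. We apply it to small sets of them, and then combine the results by counting. Put

$$
\ell=\lceil p^{1/300}\rceil,\qquad J=\ell^4,\qquad L=n^J,\qquad\delta=2\ell^{-1/4}.
$$

Call a set of $\ell$ weak cuts *rich* if there is a set $F$ of $J$ parties with the following property: every $\ell$-element subset of $F$ is split by all but at most $\sqrt\ell$ of the cuts.

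**Lemma 7.** *Any $L$ distinct weak cuts include a rich set.*

*Proof.* Take a uniformly random binary matrix with $J$ rows and $\ell$ columns. The probability that some $\ell$ rows agree on some $\lceil\sqrt\ell\,\rceil$ columns is at most $J^\ell\,2^\ell\,2^{-(\ell-1)\sqrt\ell}$. The probability that two columns coincide is at most $\ell^22^{-J}$. Both tend to zero, so there is a matrix with neither defect.

The Sauer–Shelah lemma [21] says that a family of more than $\sum_{i<J}\binom ni$ subsets of an $n$-element set shatters some $J$-element set $F$. That is, every subset of $F$ is its intersection with a member of the family. The lemma applies here because $L>\sum_{i<J}\binom ni$. Index the rows of the matrix by $F$. For each column, choose a cut whose intersection with $F$ is given by that column. These $\ell$ cuts are distinct and form a rich set. ∎

**Lemma 8.** *Let $A_1,\dots,A_\ell$ be a rich set. In one round, with probability at least $1/2$, at most $\ell^{3/4}$ of the charges $q(A_j)$ are zero.*

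*Proof.* Apply Lemma 5 to these cuts. Each cell $X$ is itself a cut, so in one copy it is excited with probability at least $E_X\ge\gamma$.

Let $Y$ count the parties of $F$ whose cells are excited in that copy. We have $\mathbb EY\ge J\gamma$, $Y\le J$ and $\Pr[Y>0]\le\theta$. Hence $J\gamma\le\ell\theta+J\Pr[Y\ge\ell]$, and so

$$
\Pr[Y\ge\ell]\ge\gamma-\frac{36\ln p}{\ell p}\ge\frac\gamma2 .
$$

Let $\Phi$ be the projection of $\psi^{\otimes p}$ onto the regular patterns in which some copy has $Y\ge\ell$. By (12),

$$
\|\psi^{\otimes p}-\Phi\|^2\le e^{-3/2}+1/50<1/4 .
$$

By richness, each such pattern hits all but at most $\sqrt\ell$ of the cuts. Lemma 6 gives

$$
\sum_j\|Q_{A_j}\Phi\|^2\le2\sum_j\|Q_{A_j}R_{A_j}\Phi\|^2+2\sum_j\|(1-R_{A_j})\Phi\|^2\le\frac{2\ell}{\sqrt p}+2\sqrt\ell\le3\sqrt\ell .
$$

Let $Z$ project onto the outcomes with more than $\ell^{3/4}$ zero charges. Then $Z\le\ell^{-3/4}\sum_jQ_{A_j}$, and so

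$$
\|Z\psi^{\otimes p}\|\le\tfrac12+(3\ell^{-1/4})^{1/2}\le2^{-1/2}.
$$

This is the stated bound. ∎

Let $T$ be an event determined by the charges of one round. We say that $T$ *covers* the cut $A$ if

$$
\Pr[T]\ge\tfrac12,\qquad\Pr[T\text{ and }q(A)=0]\le\delta .
$$

Such events may depend on $\psi$, since they enter only the analysis.

**Lemma 9.** *There is a list of at most $2^{\sqrt n}$ events such that every weak cut is covered by one of them.*

*Proof.* For a set $\mathcal B$ of $\ell-1$ cuts, let $T_{\mathcal B}$ be the event that at most $\ell^{3/4}$ of their charges are zero.

Take a rich set, and let $\mathcal B_j$ be obtained from it by deleting $A_j$. By Lemma 8, each $T_{\mathcal B_j}$ has probability at least $1/2$. In any one outcome, at most $\ell^{3/4}+1$ indices $j$ satisfy both $T_{\mathcal B_j}$ and $q(A_j)=0$. Averaging over $j$ shows that $T_{\mathcal B_j}$ covers $A_j$ for some $j$.

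Now consider any family of $N\ge L$ weak cuts. Choose $L$ members uniformly at random. From these, choose uniformly a set $\mathcal B$ of size $\ell-1$ and a further member $A$. There are at most $L^\ell$ such choices. By Lemma 7 and the preceding paragraph, $T_{\mathcal B}$ covers $A$ with probability at least $L^{-\ell}$.

Conditional on $\mathcal B$, the cut $A$ is uniform among the other $N-\ell+1\ge N/2$ members of the family. So a single event covers at least a fraction $1/(2L^\ell)$ of the family.

Start with all the weak cuts, and repeatedly remove those covered by such an event. After at most $2nL^\ell$ steps, fewer than $L$ cuts remain. By (11), each remaining cut $A$ is covered by its own event $q(A)\ne0$. The list has length at most

$$
2nL^\ell+L\le3n^{\ell^5+1}\le2^{\sqrt n},
$$

since $p<n^{20}$ implies $\ell^5\le32n^{1/3}$. ∎

The rounds are independent. By Hoeffding's inequality, a listed event occurs in fewer than $r/4$ rounds with probability at most $e^{-r/8}$.

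Suppose every listed event occurs at least $r/4$ times, and a weak cut $A$ survives. Then its covering event occurs together with $q(A)=0$ in at least $r/4$ rounds. For a given $A$, this has probability at most $2^r\delta^{r/4}$. Therefore

$$
\Pr[\text{some weak cut survives}]\le2^{\sqrt n}e^{-r/8}+2^n\big(3p^{-1/4800}\big)^r .
$$

Since $r\ge cn/\log p\ge cn/(20\log n)$, this is at most $1/6$.

In both cases the test succeeds with probability at least $2/3$. It uses $pr$ copies, where $p=\Theta(1/\gamma)$ and $\log p=\Theta(\log(1/\gamma))$. This completes the proof of Theorem 4. ∎

## 6. Discussion

Equation (1) improves the $O(n/\gamma)$ bound of [8, 9] by a factor of order $\min\{\log(1/\gamma),\,n/\log n\}$. At $\gamma=1/n$, the entanglement of the uniform W state, the cost is $\Theta(n^2/\log n)$. For $\gamma\le2^{-n/\log n}$ it is $\Theta(\gamma^{-1}\log n)$, so the dependence on the number of parties is only logarithmic. At fixed $\gamma$ the cost is $\Theta(n)$, which closes the logarithmic gap left in [10] for conclusive tests. The lower bounds of Section 4 do not apply to tests that tolerate false alarms.

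Long cycles also matter for Theorem 1. With swap tests ($p=2$), all cuts are excluded only when the outcomes span the even-weight subspace of $\mathbb Z_2^n$. That takes at least $2n-2$ copies, whereas one cycle of length $n$ is enough. At this minimum the signal can be exponentially small. No conclusive measurement avoids this: by the argument of Section 4, on $n$ copies it detects the uniform W state with probability at most $n!/n^n$.

Several limitations remain. Each party must process several copies coherently. The constants in Section 5 are large and have not been optimized. The decision rule there, evaluated directly, takes classical time exponential in $n$, although the circuits are of polynomial size and (4) needs no such search. Finally, the mixed-state criterion (6) is valid for every input but detects only inputs of high purity.

## 7. Conclusions

One correlation function on $n$ copies decides genuine entanglement for every pure state of $n$ qubits or quNits, with no knowledge of its amplitudes or phases. No expectation value on fewer copies does so, however the network is trained. The same local measurement, with cycle length of order $1/\gamma$, detects every pure state with geometric entanglement at least $\gamma$ with probability $2/3$ and without false alarms. Its cost (1) is optimal up to an absolute constant for all $n\ge2$ and $0<\gamma\le1/2$.
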